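\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\tH}{\mathring{\bar\nabla}^{2}_{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Optimal level-set stability of the Wulff shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

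\begin{abstract}
Let $f$ foliate a one-sided neighbourhood of a closed hypersurface $M\subset\R^{n+1}$, $n\geq2$. We determine, for every $p$, how the $L^p$-norm of the traceless $F$-Hessian of $f$ controls the Hausdorff distance from $M$ to a Wulff shape. The estimate is linear for $p>\frac{n+1}{2}$ and loses a power $\frac{n-1}{n+1}$ of a logarithm for $p=\frac{n+1}{2}$. Both rates are optimal, and for smaller $p$ stability fails. No bound on the curvature of the level sets is assumed. This improves a theorem of Scheuer and Zhang in rate, range and hypotheses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If the Hessian of a function is a nonzero multiple of the identity, its level sets are round. This observation, see Reilly \cite{Reilly}, concludes the integral proofs of Alexandrov's soap bubble theorem, of the equality case in the Heintze--Karcher inequality and of Serrin's theorem. In each of these proofs an identity bounds the traceless Hessian of an auxiliary function $f$ by the deficit of the problem. The associated stability questions thus lead to a problem that involves no differential equation: how far can a level set of $f$ be from a sphere, if on one side of it the traceless Hessian is small in $L^p$?

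Scheuer \cite{Sch} gave an answer in the isotropic setting, and Scheuer and Zhang \cite[Thm.~1.1]{SZ} extended it to Wulff shapes. For hypersurfaces of dimension $n$ they bound the distance by the power $\frac{p}{p+1}$ of the $L^p$-norm, provided that $p>n$ and that the curvature of all level sets is bounded in $L^p$. Some bound of this kind was expected to be necessary in order to rule out bubbling \cite[Rem.~1.2]{Sch}. The applications given in \cite{SZ} have since been sharpened, with $L^2$-distances on the boundary and under regularity assumptions, by Gon\c{c}alves da Silva and Poggesi \cite{GP2} and by Cianchi, Gon\c{c}alves da Silva, Poggesi and Salani \cite{CGPS}. We know of no improvement of the level-set estimate itself.

Here we find the optimal rate and the full range of $p$ in this estimate, and we remove the curvature hypothesis. To our knowledge the result is new also for round spheres.

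We fix some notation; more is given in Section~\ref{sec:geometry}. The \emph{Wulff shape} $\cW\subset\R^{n+1}$ is a smooth closed hypersurface with positive principal curvatures that encloses the origin. Its support function $F$ is called an \emph{elliptic integrand}. A \emph{Wulff sphere} of radius $a\neq0$ is a set $z+a\cW$. Negative radii must be allowed, because $F$ need not be even. We write $\mu(M)=\int_MF(\tilde\nu)\,d\mathcal H^n$ for the anisotropic area, where $\tilde\nu$ is the unit normal, and $\dist$ for the Hausdorff distance. The \emph{$F$-Hessian} of $f$ is
\[
\bar\nabla^2_Ff=D^2(\tfrac12F^2)(Df)\,D^2f,
\]
and $\tH f$ is its traceless part.

Let $M$ be a closed and connected $C^2$-hypersurface. As in \cite{SZ}, we say that $f\in C^2(\overline\cU)$ \emph{foliates the one-sided neighbourhood} $\cU$ of $M$ if $Df\neq0$ on the compact set $\overline\cU$ and
\[
\overline\cU=\bigcup_{0\leq t\leq\max|f|}M_t,\qquad M_t=\{|f|=t\},\qquad M_0=M,\qquad \partial\cU=M_0\cup M_{\max|f|}.
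\]
Given a length $R>0$, we use the deficit
\begin{equation}\label{deficit}
\epsilon=\frac{R^{2-\frac{n+1}{p}}\,\|\tH f\|_{p,\cU}}{\min\big(R\min_{\overline\cU}|Df|,\ \max_{\overline\cU}|f|\big)}.
\end{equation}
It does not change if $f$ is multiplied by a positive number, or if space and $R$ are dilated together. Finally, put $\omega_p(0)=0$ and
\[
\omega_p(t)=\begin{cases}t,&p>\frac{n+1}{2},\\[2pt] t\,\big(\log(\mathrm e+\frac1t)\big)^{\frac{n-1}{n+1}},&p=\frac{n+1}{2}.\end{cases}
\]

\begin{thm}\label{thm:main}
Let $n\geq2$, let $F$ be an elliptic integrand on $\R^{n+1}$ and let $\frac{n+1}{2}\leq p\leq\infty$. There is a constant $C=C(n,F,p)$ with the following property. Suppose that $f$ foliates a one-sided neighbourhood $\cU$ of a closed and connected $C^2$-hypersurface $M\subset\R^{n+1}$, and let $R=\mu(M)^{1/n}$ or $R=\diam M$. If $\epsilon\leq C^{-1}$, then there is a Wulff sphere $\bW$ with
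\begin{equation}\label{main}
\dist(M,\bW)\leq CR\,\omega_p(\epsilon).
\end{equation}
Its radius is positive if $Df$ points outward along $M$, and negative otherwise. For $R=\diam M$ no smallness of $\epsilon$ is needed.
\end{thm}

For comparison, \cite[Thm.~1.1]{SZ} states in this notation that
\[
\dist(M,\bW)\leq C(n,F,p,C_0)\,R\,\epsilon^{\frac{p}{p+1}}
\]
for $R=\mu(M)^{1/n}$ and small $\epsilon$. It requires that $p>n$ and that the anisotropic Weingarten operator $S$ satisfies $R^{1-n/p}\max_t\|S\|_{p,M_t}\leq C_0$.

Neither the rate nor the range in Theorem~\ref{thm:main} can be improved.

\begin{thm}\label{thm:sharp}
Let $n\geq2$, let $F$ be an elliptic integrand and let $1\leq p\leq\infty$. There is a sequence $(M^k,\cU^k,f^k)$ as in Theorem~\ref{thm:main} such that, for either choice of $R$, the lengths $R_k$ stay in a compact subset of $(0,\infty)$, $\epsilon_k\to0$, and the following holds.
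\begin{enumerate}[(i)]
\item If $p\geq\frac{n+1}{2}$, then $\dist(M^k,\bW)\geq c\,\omega_p(\epsilon_k)>0$ for every Wulff sphere $\bW$, with $c$ independent of $k$.
\item If $p<\frac{n+1}{2}$, then $M^k$ converges in Hausdorff distance to the union of two touching translates of $\cW$.
\end{enumerate}
\end{thm}

As an application we improve the exponent $\frac1{n+2}$ in \cite[Thms.~1.2, 1.3]{SZ}. Below, $H=\tr S$ is the anisotropic mean curvature, and $|M|_{2,\alpha}$ stands for the $C^{2,\alpha}$-geometry of $M$ as it enters the Schauder estimates.

\begin{thm}\label{thm:appl}
Let $n\geq2$, $0<\alpha<1$ and let $F$ be an elliptic integrand. Let $\Omega\subset\R^{n+1}$ be a bounded domain whose boundary $M\in C^{2,\alpha}$ is connected and can be touched from inside at every point by a Wulff sphere of radius $r>0$. Let $\cD$ be one of the quantities
\[
\int_M\frac1H\,d\mu-\frac{n+1}{n}|\Omega|\quad(\text{if }H>0),\qquad\Big\|H-\frac{n}{n+1}\frac{\mu(M)}{|\Omega|}\Big\|_{1,M}.
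\]
There is $C=C(n,\alpha,F,r,\mu(M),|M|_{2,\alpha})$ such that, if $\cD\leq C^{-1}$, some Wulff sphere $\bW$ of positive radius satisfies
\[
\dist(M,\bW)\leq C\begin{cases}\cD^{\frac12},&n=2,\\ \cD^{\frac{2}{n+1}}\,|\log\cD|^{\frac{n-1}{n+1}},&n\geq3.\end{cases}
\]
\end{thm}

We do not claim that these last rates are optimal. For isotropic estimates of this type see Magnanini and Poggesi \cite{MP1,MP2}, and see \cite{GP1} for optimal profiles in the isotropic soap bubble theorem.

The proofs in \cite{Sch,SZ} select one good level set by the coarea formula and apply the theorem of De Rosa and Gioffr\`e \cite{DG} on nearly umbilical hypersurfaces. We do not use that theorem. Instead we compare $f$ with model solutions by means of Sobolev inequalities, as is done for the torsion function in \cite{MP1,MP2}. The difficulty is that $\cU$ may be arbitrarily thin and irregular, so that such inequalities are available only on balls inside $\cU$. We first use the connectedness of the level sets to relate the slope of $f$ to the thickness of $\cU$. This rests on a branching argument in the spirit of the work on accessible boundaries in \cite{KNN,Azzam}. Then we average $f$ at the smallest thickness and show that a level set of the average consists of large Lipschitz graphs, which close up to a sphere. Chains of graph patches are also used in \cite{Perez,DG}, where the size of the patches comes from the curvature bound; here it comes from a continuity argument. The logarithm at $p=\frac{n+1}2$ is the one known from Adams' inequality \cite{Adams}.

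Section~\ref{sec:geometry} collects the local estimates. Theorems~\ref{thm:main}, \ref{thm:sharp} and \ref{thm:appl} are proved in Sections~\ref{sec:stability}, \ref{sec:sharp} and \ref{sec:appl}.

\section{Anisotropic geometry}\label{sec:geometry}

We put $N=n+1$. Balls $B_r(x)$ are open and Euclidean, $u_B$ is the mean value of $u$ over $B$, and $Du$ also denotes the Euclidean gradient. Positive constants $c,C$ may change from line to line and depend only on $n,F,p$, unless a subscript indicates more.

\subsection*{Ambient geometry}
Let $F^0$ be the Minkowski norm, that is, the positively $1$-homogeneous function with $\cW=\{F^0=1\}$. Put $q=\frac12(F^0)^2$ and $J=Dq$. The functions $q$ and $\frac12F^2$ are Legendre dual, so $J$ is the inverse of $D(\frac12F^2)$. Away from the origin both maps are smooth, with bounded and uniformly positive definite derivatives. In particular
\begin{equation}\label{J}
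|J(v)-J(w)|\leq C|v-w|,\qquad\ip{J(v)}{v}\geq c|v|^2,\qquad J(tv)=tJ(v)\quad(t\geq0).
\end{equation}

\subsection*{Level sets and model solutions}
For $f$ as in the introduction let
\[
X=D(\tfrac12F^2)(Df)\in C^1(\overline\cU,\R^N),\qquad E=\tH f.
\]
Then
\[
Df=J(X),\qquad DX=\bar\nabla_F^2f=\tfrac1N(\dive X)\,I+E.
\]
The matrix $E$ is self-adjoint for the inner product $D^2q(X)$. Hence the norm $\sqrt{\tr E^2}$ used in \cite{SZ} is comparable to the Euclidean matrix norm, which we use from now on. For $A\subset\R^N$ we set
\[
\cE(A)=\|E\|_{N/2,\,A\cap\cU}.
\]

Let $\cL$ be the space of vector fields $L(y)=\lambda y+b$ with $\lambda\in\R$ and $b\in\R^N$. A \emph{potential} of $L$ is a function $Q$ with $DQ=J(L)$. If $\lambda=0$, then $Q$ is affine. Otherwise $L(y)=\lambda(y-z)$ and $Q=q(L)/\lambda+\mathrm{const}$. The regular level sets of $Q$ are then Wulff spheres with centre $z$, whose radii have the sign of $\lambda$. By \eqref{J}, $DQ$ has Lipschitz constant at most $C|\lambda|$, and
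\begin{equation}\label{fQ}
|D(f-Q)|\leq C|X-L|.
\end{equation}

\subsection*{Estimates on balls}
The following inequality of Korn type is well known.

\begin{lemma}\label{lem:korn}
Let $k\geq2$, $1<s<\infty$, let $B\subset\R^k$ be a ball and $Z\in W^{1,s}(B,\R^k)$. If $DZ=\vartheta I+A$ with a function $\vartheta\in L^s(B)$, then
\[
\|\vartheta-\vartheta_B\|_{s,B}\leq C(k,s)\|A\|_{s,B}.
\]
\end{lemma}

\begin{proof}
For $i\neq j$, the symmetry of second derivatives gives $\partial_j\vartheta=\partial_iA_{ij}-\partial_jA_{ii}$ as distributions (no summation). By Bogovskii's theorem \cite[Thm.~III.3.1]{Galdi}, every $h\in L^{s'}(B)$ with mean zero is the divergence of some $V\in W^{1,s'}_0(B,\R^k)$ with $\|DV\|_{s'}\leq C\|h\|_{s'}$. Hence $|\int_B\vartheta h|\leq C\|A\|_s\|h\|_{s'}$.
\end{proof}

For a ball $B=B_r(x)\subset\cU$ define
\[
\lambda_B=\tfrac1N(\dive X)_B,\qquad L_B(y)=X_B+\lambda_B(y-x).
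\]
Two balls are \emph{$\kappa$-adjacent} if their intersection contains a ball whose radius is at least $\kappa$ times the radius of each of them.

\begin{lemma}\label{lem:ball}
Let $B=B_r(x)\subset\cU$. Then
\begin{enumerate}[(a)]
\item $\|X-L_B\|_{N,B}\leq C\cE(B)$;
\item $|f(x)-f_B|\leq C\|X\|_{N,B}$;
\item $r\sup_B|L_B|\leq C(\osc_Bf+\cE(B))$;
\item if $B'\subset\cU$ is $\kappa$-adjacent to $B$, and $Q$ is a potential of some $L\in\cL$, then
\begin{align*}
|L_B(y)-L_{B'}(y)|&\leq C_\kappa\,\cE(B\cup B')\,r^{-2}(r+|y-x|)\qquad\text{for all }y\in\R^N,\\
|(f-Q)_B-(f-Q)_{B'}|&\leq C_\kappa\|X-L\|_{N,B\cup B'}.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling let $r=1$. Part (a) follows from Lemma~\ref{lem:korn} with $s=N/2>1$ and the Sobolev--Poincar\'e inequality.

Part (b) is the classical oscillation estimate for monotone functions. By Fubini's theorem and the Poincar\'e inequality, there is $s\in(\frac12,1)$ such that the $W^{1,N}$-norm of $f-f_B$ on $\partial B_s(x)$ is at most $C\|Df\|_{N,B}$. As $N>n$, this bounds $|f-f_B|$ on that sphere. Since $f$ has no critical points, $f(x)$ lies between its minimum and its maximum on the sphere.

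For (c), let $Q$ be a potential of $L\in\cL$. The quantity $\|Q-Q_B\|_{1,B}$ is continuous and positively $1$-homogeneous in $L$, and it vanishes only for $L=0$. So it is at least $c\sup_B|L|$. Take $L=L_B$ and use \eqref{fQ}, (a) and the Poincar\'e inequality.

For (d), part (a) bounds the $L^N$-norm of the affine map $L_B-L_{B'}$ on a ball of radius $\kappa$ in $B\cap B'$, which gives the first inequality. The second follows from \eqref{fQ} by comparing both means with the mean over that ball.
\end{proof}

The next lemma determines the rate in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:kernel}
Let $B\subset\cU$ be a ball of radius at most $1$, let $Q$ be the potential of $L_B$ with $(f-Q)_B=0$, and let $B'=B_\rho(w)\subset B$. Then, for $p\geq N/2$,
\[
|(f-Q)_{B'}|\leq C\,\frac{\omega_p(\rho)}{\rho}\,\|E\|_{p,B}.
\]
\end{lemma}

\begin{proof}
On a ball in $\R^k$ one has \cite[Lemma~7.16]{GT}
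\begin{equation}\label{riesz}
|u(y)-u_B|\leq C\int_B|Du(y')|\,|y-y'|^{1-k}\,dy'.
\end{equation}
Apply this to $f-Q$ and average over $B'$. Then apply it to $X-L_B$, which has mean zero. Since $N\geq3$, composing the two kernels gives
\[
|(f-Q)_{B'}|\leq C\int_B\frac{|X-L_B|(y)}{(|y-w|+\rho)^{N-1}}\,dy\leq C\int_B\frac{|DX-\lambda_BI|(y)}{(|y-w|+\rho)^{N-2}}\,dy.
\]
Now use H\"older's inequality and Lemma~\ref{lem:korn} with $s=\min(p,N)$. The $L^{s'}$-norm of the last kernel is bounded if $p>N/2$. If $p=N/2$, it is at most $C(\log(\mathrm e+1/\rho))^{(N-2)/N}$.
\end{proof}

\section{Level-set stability}\label{sec:stability}

\subsection{Normalisation}
If $R=\diam M$ and $\epsilon$ is not small, then \eqref{main} holds for any sufficiently small Wulff sphere centred on $M$. Moreover, for fixed $f$ the quantity $R\,\omega_p(\epsilon)$ is nondecreasing in $R$. So if $\mu(M)^{1/n}>\diam M$, the assertion for $R=\mu(M)^{1/n}$ follows from the one for $R=\diam M$. We may therefore assume that $\epsilon$ is small and that $R\leq\diam M$.

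For both choices of $R$, each orthogonal projection of $M$ to a hyperplane has $n$-volume at most $CR^n$. We fix $\Lambda=\Lambda(n,F)\geq1$ such that
\begin{equation}\label{proj}
\text{no such projection covers half of an $n$-disc of radius }\Lambda R.
\end{equation}
Nothing else about $R$ will be used. Replacing $(f,F)$ by $(-f,F(-\,\cdot))$ changes $X$ into $-X$ and $\cW$ into $-\cW$, so we may assume $f\geq0$.

We use two small parameters $\eta,\tau\in(0,\frac14)$. First $\eta$ is chosen small in terms of $n,F,p$, then $\tau$ in terms of $\eta$, and finally $\epsilon$ is taken small in terms of both. The constants $c,C$ do not depend on $\eta$ or $\tau$.

Let $T=\tau\min(R\min|Df|,\max f)$. Replace $\cU$ by $\{0<f<T\}$ and $f$ by $f/T$. Let $r(x)$ be the distance from $x$ to the new boundary $\partial\cU=M_0\cup M_1$. After a dilation of space, which also rescales $R$, we have
\[
0<f<1,\qquad|Df|\geq\frac1{\tau R}\quad\text{in }\cU,\qquad\min_{M_{1/2}}r=1.
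\]
The flow of $Df/|Df|^2$ maps level sets onto level sets. Hence all $M_t$ are connected, and
\begin{equation}\label{flow}
\dist(M_s,M_t)\leq\tau R\,|s-t|,\qquad 1\leq\sup_\cU r\leq\tau R,\qquad\diam M_t\geq\frac R2\geq2\sup_\cU r.
\end{equation}

Put $\delta=\epsilon/\tau$ and $\omega=\omega_p(\delta)\geq\delta$. (If $\epsilon=0$, let $\delta$ be any small positive number and let $\delta\to0$ at the end.) We assume $\omega\leq\eta$. By \eqref{deficit}, $R^{2-N/p}\|E\|_{p,\cU}\leq C\delta$. Since $R\geq1$, H\"older's inequality gives
\begin{equation}\label{small}
\|E\|_{p,\cU}\leq C\delta,\qquad\cE(B)\leq C\delta\quad\text{for all balls $B$ of radius at most }10\Lambda R.
\end{equation}

\subsection{Access to the boundary}

\begin{lemma}\label{lem:access}
For $x\in\cU$ and $r=r(x)$,
\[
\min(f(x),1-f(x))\leq C\big(\|X\|_{N,B_r(x)}+\cE(B_{4r}(x))\big).
\]
\end{lemma}

\begin{proof}
Put $y_0=x$ and $r_k=20^{-k}r$. We construct points $y_k\in\cU$ with $r(y_k)=r_k$, and we write $B_k=B_{r_k}(y_k)$ and $\hat B_k=B_{4r_k}(y_k)$.

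Given $y_k$, let $z$ be a nearest point of $\partial\cU$, and let $\Gamma$ be the component of $\partial\cU$ containing $z$. Let $s\in\{r_k/2,r_k\}$. By \eqref{flow}, the connected set $\Gamma$ meets $\partial B_s(z)$. Move from $y_k$ straight towards $z$ until this sphere is reached; there the distance to $\partial\cU$ is $s$. Continue along a great circle towards a point of $\Gamma$, and stop when the distance to $\partial\cU$ first equals $r_{k+1}$.

The two values of $s$ give two paths of length at most $4r_k$ in $\overline{B_{2r_k}(y_k)}$, whose endpoints are at least $r_k/2$ apart. So the balls of radius $4r_{k+1}=r_k/5$ about the endpoints are disjoint and lie in $\hat B_k$. Let $y_{k+1}$ be an endpoint whose ball has the smaller value of $\cE$. Then
\[
\cE(\hat B_k)\leq2^{-2k/N}\cE(\hat B_0).
\]

We can join $B_k$ to $B_{k+1}$ by a bounded number of successively $c$-adjacent balls of radius $r_{k+1}$, centred on the chosen path. They lie in $\cU\cap\hat B_k$. Put $a_k=r_k\sup_{\hat B_k}|L_{B_k}|$. By Lemma~\ref{lem:ball}(a) and (d), the latter with $L=0$,
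\[
a_{k+1}\leq\tfrac1{20}a_k+C\cE(\hat B_k),\qquad|f_{B_{k+1}}-f_{B_k}|\leq C\big(a_k+\cE(\hat B_k)\big).
\]
The points $y_k$ converge to a point of $\partial\cU$, so $f_{B_k}$ tends to $0$ or $1$. Summation gives
\[
\min(f_{B_0},1-f_{B_0})\leq C\big(a_0+\cE(\hat B_0)\big).
\]
Finally $a_0\leq C(\|X\|_{N,B_0}+\cE(B_0))$ by Lemma~\ref{lem:ball}(a), and Lemma~\ref{lem:ball}(b) completes the proof.
\end{proof}

\subsection{Continuation of model solutions}
Let $\cN$ be the closed $\frac14$-neighbourhood of $M_{1/2}$, so that $r\geq\frac34$ on $\cN$. Whenever $r(x)>\frac14$ we write
\[
B^x=B_{1/4}(x),\qquad L_x=L_{B^x},\qquad\lambda(x)=\lambda_{B^x}.
\]
By Lemma~\ref{lem:ball}(c), $|L_x|\leq C$ on $B^x$, and hence $|\lambda(x)|\leq C$.

\begin{lemma}\label{lem:cont}
For every $A\geq4$ there is $C_A$ such that the following holds if $\delta<1/A$. Let $x\in\cN$ and $L\in\cL$ satisfy $\sup_{B^x}|L-L_x|\leq A\delta$, and let $Q$ be the potential of $L$ with $(f-Q)_{B^x}=0$. Let $\rho\in[\frac1A,\frac14]$, and let $\gamma$ be a curve of length at most $A$ starting at $x$.
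\begin{enumerate}[(i)]
\item If all balls $B_\rho(\gamma(s))$ lie in $\cU$, then $|f-Q|\leq C_A\omega$ on all closed balls $\overline{B_{\rho-\delta}(\gamma(s))}$.
\item If $C_A\omega\leq Q\leq1-C_A\omega$ on all balls $B_\rho(\gamma(s))$, then these balls lie in $\cU$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Join $B^x$ to $B=B_\rho(\gamma(s))$ by at most $C_A$ successively adjacent balls of radius $\rho$ centred on $\gamma$. By Lemma~\ref{lem:ball}(a), (d) and \eqref{small},
\[
\sup_B|L-L_B|+\|X-L\|_{N,B}+|(f-Q)_B|\leq C_A\delta,\qquad\sup_B|L|\leq C_A.
\]
So on $B$ the function $Q$ differs by at most $C_A\delta$ from the potential in Lemma~\ref{lem:kernel}. For $B'=B_\delta(w)\subset B$ we obtain
\begin{equation}\label{cont}
|(f-Q)_{B'}|\leq C_A\omega,\qquad\|X\|_{N,B'}\leq\|X-L\|_{N,B}+C_A\delta\leq C_A\delta.
\end{equation}
Since $|DQ|\leq C_A$ on $B$, Lemma~\ref{lem:ball}(b) now gives $|f(w)-Q(w)|\leq C_A\omega$.

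(ii) The closure of the first ball lies in $\cU$. Suppose there is a first $s$ for which the boundary of $B=B_\rho(\gamma(s))$ contains a point $w'\in\partial\cU$. Part (i) applies to $\gamma$ up to this time. Let $w$ be the point on the radius of $B$ to $w'$ with $|w-w'|=\delta$. Then $r(w)=\delta$, so Lemma~\ref{lem:access} and \eqref{cont} give $\min(f(w),1-f(w))\leq C_A\delta$. By (i), $\min(Q(w),1-Q(w))\leq C_A\omega$. This contradicts the hypothesis if the constant there is chosen large enough.
\end{proof}

Let $Q_x$ be the potential of $L_x$ with $(f-Q_x)_{B^x}=0$. Part (i), for a constant curve, gives
\begin{equation}\label{point}
|f(x)-Q_x(x)|\leq C\omega\qquad(x\in\cN).
\end{equation}

\begin{lemma}\label{lem:flat}
If $\tau$ and $\delta$ are small in terms of $\eta$, then $|\lambda|\leq2\eta$ on $\cN$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ball}(d) it suffices to show $|\lambda(x)|\leq\eta$ for $x\in M_{1/2}$. Suppose that $|\lambda(x)|>\eta$, and consider
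\[
\mathcal A=\{\tfrac14\leq Q_x\leq\tfrac34\}.
\]
This set contains $x$ by \eqref{point}. It is the region enclosed by a Wulff sphere, or the region between two concentric ones. On $\mathcal A$ we have $q(L_x)\leq q(L_x(x))+|\lambda(x)|\leq C$. So each point of $\mathcal A$ is joined to $x$ within $\mathcal A$ by a curve of length at most $C/\eta$. Also $\frac18\leq Q_x\leq\frac78$ within distance $c$ of $\mathcal A$.

Lemma~\ref{lem:cont}, with $A=C/\eta$, shows that $\mathcal A\subset\cU$ and that $|f-Q_x|<\frac14$ on $\mathcal A$. Thus the connected set $M_{1/2}$ meets $\mathcal A$ but not $\partial\mathcal A$, and so it lies in $\mathcal A$. By \eqref{flow} we get $\frac1{2\tau}\leq\diam M_{1/2}\leq C/\eta$, which is false for small $\tau$.
\end{proof}

\subsection{The averaged level set}
On $\{r>\frac14\}$ define
\[
g(x)=f_{B^x},\qquad Y(x)=X_{B^x}=L_x(x),\qquad\bar E(x)=E_{B^x}.
\]
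Then $DY=\lambda I+\bar E$ and $Dg(x)=(J(X))_{B^x}$. Lemma~\ref{lem:ball}(a), Lemma~\ref{lem:flat} and \eqref{point} give
\begin{equation}\label{avg}
|Y|\leq C,\qquad|DY|+|Dg-J(Y)|+|f-g|\leq C\eta\qquad\text{on }\cN.
\end{equation}
For the last term we used that $|Q_x(x)-(Q_x)_{B^x}|\leq C|\lambda(x)|$. Let
\[
\Sigma=\{g=\tfrac12\}.
\]
If $x\in\Sigma$, then $f$ takes the value $\frac12$ in $B^x$. Hence $\Sigma$ is a compact subset of $\cN$.

Choose $x_*\in M_{1/2}$ with $r(x_*)=1$. By Lemma~\ref{lem:access} and Lemma~\ref{lem:ball}(a), (d),
\[
\tfrac12\leq C\big(\|X\|_{N,B_1(x_*)}+\delta\big)\leq C\big(|Y(x_*)|+\eta\big),
\]
so $|Y(x_*)|\geq c$. By \eqref{avg}, $|g(x_*)-\frac12|\leq C\eta$, and $|Dg-J(Y(x_*))|\leq C\eta$ on $B^{x_*}$. For small $\eta$ there is therefore a point
\[
x_0\in\Sigma\cap B^{x_*}\qquad\text{with}\qquad|Y(x_0)|\geq c.
\]
We fix positive constants $c_1$ and $\theta$, depending only on $n,F,p$, such that
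\begin{equation}\label{theta}
\begin{aligned}
F^0(v)\geq\tfrac12F^0(Y(x_0))\quad&\Longrightarrow\quad|v|\geq2c_1,\\
|v|\geq c_1,\ |v'-v|\leq2\theta\quad&\Longrightarrow\quad|J(v')-J(v)|\leq\tfrac18|J(v)|.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:patch}
Let $x\in\Sigma$ with $|Y(x)|\geq c_1$. There are numbers $\ell_x\in[c/\eta,\Lambda R)$ and $\sigma_x\in\R$, and a set $P_x$ with $x\in P_x\subset\Sigma$, such that the following holds. The set $P_x$ is the graph of a $1$-Lipschitz function over the closed disc of radius $\ell_x$ about $x$ in a hyperplane through $x$. On $P_x$ we have $Dg\neq0$, and
\begin{gather}
|Y(y)-Y(x)-\sigma_x(y-x)|\leq C\delta\qquad(y\in P_x),\label{patch1}\\
\tfrac14\theta\leq|\sigma_x|\,\ell_x\leq2\theta.\label{patch2}
\end{gather}
\end{lemma}

\begin{proof}
Choose Euclidean coordinates $y=(y',y_N)$ with origin $x$, such that $e_N$ has the direction of $J(Y(x))$. If $y\in\Sigma$ and $|Y(y)-Y(x)|\leq\theta$, then \eqref{avg} and \eqref{theta} give
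\[
|Dg(y)-J(Y(x))|\leq\tfrac14|J(Y(x))|.
\]
So near such a point $\Sigma$ is a graph over $\R^n$ with slope less than $1$.

Let $\ell\leq\Lambda R$ be the supremum of the radii up to $\Lambda R$ for which $\Sigma$ contains a $C^1$-graph through $x$ over the disc of that radius about $0$, with $|Y-Y(x)|<\theta$ on the graph. Let $D_\ell$ be the disc of radius $\ell$, let $h$ be the graph function, and let $P\subset\Sigma$ be the closure of the graph. By the implicit function theorem,
\begin{equation}\label{alt}
\ell=\Lambda R\qquad\text{or}\qquad\max_P|Y-Y(x)|=\theta.
\end{equation}
In both cases $\ell\geq c/\eta\geq1$, by \eqref{flow} and \eqref{avg}.

\smallskip
\emph{Step 1: proof of \eqref{patch1}.} Regard $Y$, $\lambda$ and $\bar E$ on $P$ as functions of $y'\in D_\ell$. We have $|\bar E(y)|\leq C\cE(B^y)\leq C\delta$. Each point of $\R^N$ lies in $B^{(y',h(y'))}$ only for a set of $y'$ of bounded measure. So Fubini's theorem and \eqref{small} give
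\[
\|\bar E\|_{s,D_\ell}\leq C\delta\qquad\text{for }s=N/2\text{ and }s=N.
\]
The derivative of $y'\mapsto Y(y',h(y'))$ is $(\lambda I+\bar E)\binom{I_n}{Dh}$, and its first $n$ rows are $\lambda I_n+O(|\bar E|)$. Let $\sigma$ be the mean of $\lambda$ over $D_\ell$. Lemma~\ref{lem:korn} in dimension $n\geq2$ gives $\|\lambda-\sigma\|_{s,D_\ell}\leq C\delta$. Hence $W(y')=Y(y',h(y'))-\sigma\,(y',h(y'))$ satisfies
\[
\|DW\|_{N/2,D_\ell}+\|DW\|_{N,D_\ell}\leq C\delta.
\]
Apply \eqref{riesz} with $k=n$, and split the integral at distance $1$ from the pole. Since $N/2<n<N$, H\"older's inequality gives $\osc_{D_\ell}W\leq C\delta$, with $C$ independent of $\ell$. This is \eqref{patch1}.

If $\ell<\Lambda R$, then \eqref{patch2} follows from \eqref{patch1} and \eqref{alt}. By \eqref{proj}, it remains to show that at least half of the vertical lines over $D_\ell$ meet $M$.

\smallskip
\emph{Step 2: choice of good lines.} Let $B^*=B_{10\Lambda R}(x)$, and let $G(y')$ be the integral of $|E|^{N/2}\mathbf 1_{\cU\cap B^*}$ over the vertical line above $y'$. Then $\|G\|_{1,\R^n}\leq C\delta^{N/2}$. By the weak type inequality, the Hardy--Littlewood maximal function of $G$ is at most $C\delta^{N/2}$ on at least half of $D_\ell$. Fix $y'$ in this set. For all balls $B_\rho(w)\subset B^*$ centred on the line above $y'$,
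\begin{equation}\label{morrey}
\cE(B_\rho(w))\leq C\delta\rho^{1+\beta},\qquad\beta=\tfrac{n-1}{n+1}>0.
\end{equation}
All balls used below are within bounded distance of $P$, so they lie in $B^*$.

Suppose that $B_j=B_{\rho_j}(w_j)\subset\cU$, $j\geq0$, are successively $c$-adjacent balls centred on the line, with $\rho_j\leq(1-c)^j$. Suppose also that $w\in\cU$ satisfies $|w-w_j|\leq C\rho_j$. Then $L_{B_j}(w)\to X(w)$, so Lemma~\ref{lem:ball}(d) and \eqref{morrey} give
\begin{equation}\label{chain}
|X(w)-L_{B_0}(w)|\leq C\delta\sum_j\rho_j^\beta\leq C\delta.
\end{equation}
In particular, if $B=B_\rho(w_0)\subset\cU$ is centred on the line and $\rho\leq\frac14$, the choice $B_j=B_{2^{-j}\rho}(w)$ for $j\geq1$ shows that
\begin{equation}\label{camp}
|X(w)-L_B(w)|\leq C\delta\qquad\text{for all $w$ on the line with }|w-w_0|\leq\rho/2.
\end{equation}

\smallskip
\emph{Step 3: good lines meet $M$.} Let $y=(y',h(y'))$ and $w(s)=y-se_N$. Let $s_1$ be the supremum of all $s$ such that $w([0,s])\subset\cU$ and $|X-Y(y)|<\theta$ on this segment. By \eqref{camp} for $B^y$ and Lemma~\ref{lem:flat}, $s_1\geq\frac18$. By \eqref{theta}, $\partial_Nf\geq c$ on the segment, and $f(y)\leq\frac34$ by \eqref{avg}. Hence $s_1\leq C$ and
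\[
c\,(s_1-s)\leq f(w(s))\leq\tfrac34\qquad(0\leq s<s_1).
\]
We claim that
\begin{equation}\label{cone}
r(w(s))\geq c\,(s_1-s)\qquad(0\leq s<s_1).
\end{equation}
This is clear if $r=r(w(s))\geq\frac14$. Otherwise $s>\frac12$, because $r(y)\geq\frac34$. Let $B=B_r(w(s))$. By \eqref{camp}, $|L_B|\leq C$ at $w(s)$ and at $w(s-r/2)$, and hence on all of $B$. Lemma~\ref{lem:ball}(a) and \eqref{morrey} give $\|X\|_{N,B}+\cE(B_{4r}(w(s)))\leq Cr$. So $f(w(s))\leq Cr$ by Lemma~\ref{lem:access}, which proves \eqref{cone}.

Suppose that $w(s_1)\in\cU$. For a small constant $\kappa=\kappa(n,F,p)$ put $d_j=(1-\kappa/2)^js_1$. By \eqref{cone}, the balls $B_j=B_{\kappa d_j}(w(s_1-d_j))$ are admissible in \eqref{chain} with $w=w(s_1)$. Also $B_0$ is $c$-adjacent to $B^y$. Therefore
\[
|X(w(s_1))-Y(y)|\leq C\delta+|\lambda(y)|s_1\leq C\eta<\theta,
\]
contrary to the definition of $s_1$. So $w(s_1)\in\partial\cU$. Since $f(w(s_1))\leq\frac34$, this point lies on $M$.
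\end{proof}

From now on let
\[
\sigma=\sigma_{x_0},\qquad L(y)=Y(x_0)+\sigma(y-x_0)=\sigma(y-z),\qquad R_1=1/|\sigma|.
\]
Lemma~\ref{lem:patch} shows that $\sigma\neq0$ and
\begin{equation}\label{R1}
c/\eta\leq R_1\leq CR.
\end{equation}

\begin{lemma}\label{lem:close}
The set $\Sigma$ contains a closed $C^1$-hypersurface $\Sigma_0$ which is a radial graph about $z$ and has intrinsic diameter at most $CR_1$. For all $x\in\Sigma_0$,
\[
c\leq|L(x)|\leq C,\qquad\sup_{B^x}|L-L_x|\leq C\delta.
\]
\end{lemma}

\begin{proof}
Let $K\geq1$; it will be fixed below in terms of $n,F,p$. We claim that, for small $\eta$ and $\delta$, along every $C^1$-curve $\gamma$ in $\Sigma$ of length at most $KR_1$ starting at $x_0$,
\begin{equation}\label{along}
|Y-L|\leq C_K\delta,\qquad\tfrac12\leq\frac{F^0(L)}{F^0(L(x_0))}\leq2.
\end{equation}
Cut $\gamma$ into at most $C_K$ arcs of length at most $\theta R_1/16$. Assume inductively that \eqref{along} holds up to the initial point $x$ of an arc, and that $|\sigma_x-\sigma|\leq C_K\delta/R_1$. The constant $C_K$ may grow at each of the boundedly many steps.

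By \eqref{patch2} we have $\theta R_1/8\leq\ell_x\leq4\theta R_1$, so \eqref{patch1} gives $|Y-L|\leq C_K\delta$ on $P_x$. The part of $P_x$ over the open disc is open in $\Sigma$. Hence the arc stays in $P_x$, over the disc of radius $\ell_x/2$. Parametrise $\gamma$ by arclength. As $\ip{Dg}{\dot\gamma}=0$, the bound \eqref{avg} yields
\[
\Big|\frac d{ds}q(L(\gamma))\Big|=|\sigma|\,|\ip{J(L)-Dg}{\dot\gamma}|\leq\frac{C\eta}{R_1}
\]
once $C_K\delta\leq\eta$. So $|q(L)-q(L(x_0))|\leq CK\eta$ up to the endpoint $x'$ of the arc, and \eqref{along} holds up to $x'$. By \eqref{theta}, $|Y(x')|\geq c_1$, so $P_{x'}$ is defined.

Lift to $P_x$ a straight segment of length $\frac12\min(\ell_x,\ell_{x'})$ that starts at the projection of $x'$. The lift is shorter than $\ell_{x'}$, so it also lies in $P_{x'}$. Comparing \eqref{patch1} for $x$ and for $x'$ at its two ends, and using \eqref{patch2}, we find
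\[
|\sigma_x-\sigma_{x'}|\leq\frac{C\delta}{\min(\ell_x,\ell_{x'})}\leq C\delta\max(|\sigma_x|,|\sigma_{x'}|).
\]
For small $\delta$ this gives $|\sigma_{x'}-\sigma|\leq C_K\delta/R_1$, and the induction is complete.

At the points reached by such curves we have $c\leq|L|\leq C$, $|Dg|\leq C$ and $\ip{Dg}{L}\geq c$, by \eqref{J}, \eqref{avg} and \eqref{along}. So there the radial projection $\Pi=L/|L|$ from $\Sigma$ to $\bbS^n$ is a local diffeomorphism with
\[
|d\Pi(V)|\geq c_2|V|/R_1,
\]
where $c_2$ does not depend on $K$. Fix $K=\max(1,4/c_2)$. Since $\Sigma$ is compact, each meridian from $\Pi(x_0)$ to its antipode has a lift starting at $x_0$, of length at most $\pi R_1/c_2<KR_1$. The lifts depend continuously on the initial direction in $\bbS^{n-1}$, which is connected. Their endpoints are isolated points of one fibre of $\Pi$, so they all coincide. We obtain a continuous, hence $C^1$, right inverse of $\Pi$ on $\bbS^n$, with derivative bounded by $R_1/c_2$. Let $\Sigma_0$ be its image.

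Finally let $x\in\Sigma_0$. Since $\diam\Sigma_0\geq cR_1>1$, there is $y\in\Sigma_0$ with $|y-x|=\frac14$. By Lemma~\ref{lem:ball}(d), $|L_x(y)-Y(y)|\leq C\delta$. So \eqref{along} gives $|L-L_x|\leq C\delta$ at both $x$ and $y$. As $L-L_x\in\cL$, the same bound holds on $B^x$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q=q(L)/\sigma$ and $u(x)=(f-Q)_{B^x}$. By \eqref{fQ}, Lemma~\ref{lem:ball}(a) and Lemma~\ref{lem:close}, $|Du|\leq C\delta$ at the points of $\Sigma_0$. Hence
\begin{equation}\label{oscu}
\osc_{\Sigma_0}u\leq C\delta R_1.
\end{equation}

Fix $x\in\Sigma_0$ and put $Q^x=Q+u(x)$. The mean of $Q^x$ over $B^x$ is $g(x)=\frac12$. Since $|\sigma|\leq C\eta$, we have $|Q^x(x)-\frac12|\leq C\eta$. The points $x-sL(x)/|L(x)|$, $0\leq s\leq cR_1$, lie on the ray from $z$ through $x$. At these points $c\leq|L|\leq C$, the gradient $DQ$ has a constant direction $\xi\in\bbS^n$, and $Q^x$ decreases in $s$ at a rate of at least $c$. By \eqref{R1}, $Q^x$ therefore reaches $0$ at some $s\leq C$.

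Choose $A=A(n,F,p)$ large, and let $C_A$ be as in Lemma~\ref{lem:cont}; we are free to enlarge $C_A$. Let $I_x$ be the segment of this ray from $x$ to the point where $Q^x=2C_A\omega$. We claim that
\begin{equation}\label{segment}
I_x\subset\cU,\qquad|f-Q^x|\leq C_A\omega\quad\text{on }I_x.
\end{equation}

Put $\rho=1/A$. For large $A$ we have $Q^x\leq\frac34$ within distance $2\rho$ of $I_x$, and $Q^x\geq\frac14$ on $B_{2\rho}(x)$. Let $y\in I_x$ and $w\in B_\rho(y+(\rho-\delta)\xi)$, and put $a=\ip{w-y}{\xi}$. Then $a\geq-\delta$ and $|w-y|^2\leq C(\max(a,0)+\delta)$. Therefore
\[
Q^x(w)\geq Q^x(y)+|DQ(y)|\,a-C\eta|w-y|^2\geq Q^x(y)-C\delta\geq C_A\omega.
\]
So Lemma~\ref{lem:cont} applies to the curve which runs straight from $x$ to $x+(\rho-\delta)\xi$ and then along $I_x+(\rho-\delta)\xi$. Each $y\in I_x$ is at distance $\rho-\delta$ from a point of this curve, and \eqref{segment} follows.

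Let $t=4C_A\omega$, which we may assume to be less than $\frac14$. The union $\mathcal S$ of the segments $I_x$ is the closed region between $\Sigma_0$ and a second continuous radial graph about $z$. We have $f>t$ on $\Sigma_0$ by \eqref{avg}, and $f<t$ on the second graph by \eqref{segment}. Thus $M_t$ meets every $I_x$ and does not meet $\partial\mathcal S$. Since $M_t$ is connected, it lies in $\mathcal S$.

On $M_t\cap I_x$ we have $|Q+u(x)|\leq C\omega$. With \eqref{oscu} this gives
\[
\osc_{M_t}Q\leq C(\omega+\delta R_1).
\]
As $|Q|=\frac12R_1F^0(L)^2$ and $F^0(L)\geq c$ on $\mathcal S$, the same bound holds for the oscillation on $M_t$ of $R_1F^0(L(y))=F^0(\pm(y-z))$, where $\pm$ is the sign of $\sigma$. Let $\bW$ be the level set of $Q$ through some point of $M_t$. It is a Wulff sphere with centre $z$. Since $M_t$ meets every ray from $z$, we conclude from \eqref{flow} and \eqref{R1} that
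\[
\dist(M,\bW)\leq\dist(M,M_t)+\dist(M_t,\bW)\leq\tau Rt+C(\omega+\delta R_1)\leq CR\,\omega.
\]
Now $\omega=\omega_p(\epsilon/\tau)\leq\omega_p(\epsilon)/\tau$, and $\tau$ depends only on $n,F,p$. This proves \eqref{main}.

The radius of $\bW$ has the sign of $\sigma$. The outer boundary of $\mathcal S$ lies in $\{f>t\}$ if $\sigma>0$, and in $\{f<t\}$ if $\sigma<0$. So $\sigma>0$ exactly when $Df$ points outward along $M_t$, or equivalently along $M$.
\end{proof}

\section{Optimality}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $a^\pm\in\cW$ be the points with outer normal $\pm e_N$.

\smallskip
(i) Fix a smooth function $\chi\colon\R\to[0,1]$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. For large $K$ and $0<h\leq\mathrm e^{-K}$ put
\[
\psi(x)=\chi\Big(\frac1K\log\frac1{|x-a^+|}\Big),\qquad f=q-\tfrac12-h\psi.
\]
Then $\psi=1$ on $B_{\mathrm e^{-K}}(a^+)$ and $\psi=0$ outside $B_{\mathrm e^{-K/2}}(a^+)$. In between,
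\[
|D^j\psi|\leq CK^{-1}|x-a^+|^{-j},\qquad j=1,2.
\]
In particular $h|D\psi|\leq C/K$. So for $K\geq K_0(n,F)$ the level sets $\{f=t\}$, $0\leq t\leq1$, are radial graphs of bounded slope. Thus $f$ foliates the one-sided neighbourhood $\cU=\{0<f<1\}$ of $M=\{f=0\}$, with $c\leq R\leq C$ and $|Df|\geq c$. Since $D^2(\frac12F^2)(Dq)\,D^2q=I$, we have $|E|\leq Ch(|D\psi|+|D^2\psi|)$.

If $p>N/2$, take $K=K_0$ and let $h\to0$. Then $\epsilon\leq Ch$. If $p=N/2$, take $h=\mathrm e^{-K}$ and let $K\to\infty$. Then $\epsilon\leq ChK^{\frac2N-1}$. As $\omega_p$ is increasing, in both cases
\[
\omega_p(\epsilon)\leq Ch.
\]

The set $\{f\leq0\}$ contains $\cW$ and the point $a^++che_N$. So the width of $M$ in the direction $e_N$ exceeds that of $\cW$ by at least $ch$. For large $K_0$ their widths in the direction $e_1$ agree. The widths of $z+a\cW$ are $|a|$ times those of $\cW$, and the widths of two sets differ by at most twice their Hausdorff distance. Hence $\dist(M,\bW)\geq ch$ for every Wulff sphere $\bW$. Finally $\epsilon>0$, by Theorem~\ref{thm:main}.

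\smallskip
(ii) Let $\Gamma$ be a smooth connected hypersurface obtained by joining the hyperplanes $\{y_N=\pm d\}$ by a neck within a compact set. Let $\Phi$ be its signed distance function, negative inside the neck and for large $|y_N|$. After a dilation, $d>3$ and $\Phi$ is smooth on $\{|\Phi|<3\}$. Outside a compact set, the functions $\Phi$ and $d-|y_N|$ have the same truncation at the levels $\pm3$. Let $\zeta\in C_c^\infty(\R^N,[0,1])$ be equal to $1$ near this compact set. For small $h>0$ put
\[
f_h^\pm(x)=\frac{q(x+a^\mp\mp hd\,e_N)-\frac12}{h\,|J(a^\mp)|}.
\]
These are potentials of fields in $\cL$, and their zero sets are translates of $\cW$. As $h\to0$, $f_h^\pm(hy)\to d\mp y_N$ in $C^2_{\rm loc}$. By convexity, $f^\pm_h(hy)\geq d\mp y_N$. Define
\[
f(x)=\zeta(x/h)\,\Phi(x/h)+(1-\zeta(x/h))\,f_h^\pm(x),
\]
with the upper sign for $x_N\geq0$ and the lower sign otherwise. The hyperplane $\{x_N=0\}$ meets $\{|f|\leq1\}$ only where $\zeta(x/h)=1$, so the change of sign causes no loss of smoothness on this set.

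As $h\to0$, the function $y\mapsto f(hy)$ converges to $\Phi$ in $C^2$ on $\{|\Phi|\leq2\}\cap\supp\zeta$. On the rest of $\supp\zeta$ its modulus exceeds $1$. Outside $h\supp\zeta$ we have $f=f_h^\pm$. Consequently $f$ foliates $\cU=\{-1<f<0\}$, with $|Df|\geq c/h$. The hypersurface $M=\{f=0\}$ consists of two translates of $\cW$ joined by a neck of size comparable to $h$. It is connected, satisfies $c\leq R\leq C$, and converges to $(\cW-a^+)\cup(\cW-a^-)$.

We have $E=0$ outside $h\supp\zeta$, and $|E|\leq Ch^{-2}$ in $\cU$. Hence $\epsilon\leq Ch^{\frac Np-2}$, which tends to zero for $p<N/2$.
\end{proof}

\section{Applications of level-set stability}\label{sec:appl}

Let $\Omega$, $M$ and $\cD$ be as in Theorem~\ref{thm:appl}, and let constants depend on the quantities listed there. Let $f$ be the anisotropic torsion potential, that is, the weak solution of
\[
\dive\big(D(\tfrac12F^2)(Df)\big)=1\quad\text{in }\Omega,\qquad f=0\quad\text{on }M.
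\]
We use the following facts from \cite[Section~4]{SZ}, which rest on the anisotropic Reilly formula of \cite{DMMN}. The function $f$ is negative in $\Omega$, and it foliates a one-sided neighbourhood $\cU\subset\Omega$ of $M$ on which
\begin{equation}\label{torsion}
\begin{gathered}
\min\Big(\mu(M)^{\frac1n}\min_{\overline\cU}|Df|,\ \max_{\overline\cU}|f|\Big)\geq C^{-1},\qquad\|f\|_{C^2(\overline\cU)}\leq C,\\
\int_\cU|\tH f|^2\,dx\leq C\cD.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:appl}]
We apply Theorem~\ref{thm:main} with $R=\mu(M)^{1/n}$. For $n=2$ take $p=2>\frac32$. Then \eqref{torsion} gives $\epsilon\leq C\cD^{1/2}$. For $n\geq3$ take $p=\frac{n+1}2\geq2$. Then
\[
\int_\cU|E|^p\,dx\leq\|E\|_{\infty,\cU}^{p-2}\int_\cU|E|^2\,dx\leq C\cD,
\]
so $\epsilon\leq C\cD^{2/(n+1)}$. In both cases \eqref{main} gives the asserted bound. The radius of $\bW$ is positive because $Df$ points outward along $M$.
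\end{proof}

\end{document}
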